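\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{Sparser Delta Functions\\and\\a Quadratic Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(m,r)$ be the least Fourier sparsity of a function on $\Z_m^r$ that equals $1$ at the origin and $0$ on the rest of $\{0,1\}^r$. Ghasemi and Kopparty proved that for fixed $m$ this grows exponentially in $r$, with a base between $\frac{m}{m-1}$ and $m^{1/(m-1)}$, and asked for the true base. The logarithms of their two bounds differ by a factor of about $\ln m$.

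We show that their lower bound gives the right order of the exponent: the base is at most $\frac{m}{m-1-\ln 2}$. We also show that their upper bound on the base is not optimal for any $m\ge 3$. In the other direction we prove $D(m,r)=\Omega((r-m)^2)$ for $r>m$. With our construction, this gives $D(m,r)=\Theta(m^2)$ when $r/m$ is any fixed constant greater than $1$. These results hold over every field containing a primitive $m$-th root of unity.

The exact value of the base remains open.
\end{abstract}

\section{Introduction}

This paper concerns a question of Ghasemi and Kopparty~\cite{GK} about the Boolean hypercube $\{0,1\}^r$ as a subset of the group $\Z_m^r$. A \emph{delta function} is a function on $\Z_m^r$ that takes the value $1$ at the origin and $0$ at every other Boolean point. Its values off the hypercube are free. How few characters of $\Z_m^r$ suffice to write one?

Call the answer $D(m,r)$. It is shown in~\cite{GK} that $D(m,r)=r+1$ for $r<m$, and that in general
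\begin{equation}\label{eq:GK}
\Bigl(\frac{m}{m-1}\Bigr)^r\;\le\; D(m,r)\;\le\; m^{\lceil r/(m-1)\rceil}.
\end{equation}
The upper bound comes from cutting the variables into groups of size $m-1$ and multiplying one delta function per group. Two gaps are pointed out there. For large $r$, the bounds are roughly $e^{r/m}$ and $m^{r/m}$. For $r=2m$, the best bounds of~\cite{GK} have orders $m$ and $m^2$.

\subsection{Overview of Results}

Let $\beta_m=\lim_{r\to\infty} D(m,r)^{1/r}$. Our main result is
\[
\frac{m}{m-1}\;\le\;\beta_m\;\le\;\frac{m}{m-1-\ln 2},
\]
where the left inequality is~\eqref{eq:GK}. Thus $\ln\beta_m=\Theta(1/m)$. In the long run, each further group of $m$ variables costs only a constant factor, while the product construction pays a factor of $m$. A separate argument covers small $m$: we have $\beta_m<m^{1/(m-1)}$ for every $m\ge3$, and in particular $\beta_3<\sqrt3$.

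When $r$ is proportional to $m$, we determine $D(m,r)$ up to a constant factor. For every fixed $\alpha>1$,
\[
D(m,\lceil\alpha m\rceil)=\Theta_\alpha(m^2).
\]
So the sparsity jumps from linear to quadratic as $\alpha$ passes $1$, and then stays quadratic. The earlier bounds in this range were $\Omega(m)$ and $m^{\alpha+O(1)}$.

\subsubsection*{Techniques}

The upper bounds apply to all symmetric functions on the hypercube at once. By Hermite interpolation at the $m$-th roots of unity, a symmetric function is a sum of $m$ characters, each multiplied by a symmetric polynomial of degree at most $k=\lfloor r/m\rfloor$. A second interpolation writes such a polynomial as a sum of $2^{O(k)}$ pieces. Each piece ignores a constant fraction of the variables and has enough symmetry in the others for us to recurse.

For the lower bound, we regard the Fourier support as a set of $N$ points and study the space of multilinear polynomials restricted to it. Ideally, each new variable raises the dimension of this space by the size of one of its level sets, hence by at least $N/m$. This can happen only $m$ times. The ideal picture fails when the points form tight clusters. We set aside $O(\sqrt N)$ variables to separate the clusters, and then count dimensions relative to them.

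\subsection{Earlier Work}

Over finite fields, the lower bound in~\eqref{eq:GK} goes back to the work of Barrington, Straubing and Th\'erien~\cite{BST} on the AND function. The lower bounds of~\cite{GK} for the hypercube follow from the fact that the Fourier support yields a covering of $\Z_m^r$ by translates of $(\Z_m\setminus\{0\})^r$. There are such coverings of size $O(r\ln m)\cdot(\frac m{m-1})^r$, and for $m=3$ Kuang and Wang~\cite{KW} found coverings of size less than $2(3/2)^r$. In particular, covering arguments give at most $O(m\ln m)$ at $r=2m$. A small covering does not by itself give a sparse delta function.

The motivation in~\cite{GK} was Matching Vector Private Information Retrieval (PIR), where the group is a product of cyclic groups of distinct prime orders. Gupte and Ragavan~\cite{GR} have since obtained the optimal sparsity $r+1$ for suitable primes, under a number-theoretic conjecture. Our results say nothing new about distinct primes. Henzinger and Ragavan~\cite{HR} construct sparse delta functions on a quadratic cone, also for PIR, by counting zeros of modular forms. Hermite interpolation plays a similar role here.

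Several of our ingredients have earlier relatives. Combining a test modulo $m$ with a polynomial of low degree is familiar from~\cite{BBR}. Our recursion resembles the set disjointness protocol of H\aa stad and Wigderson~\cite{HW} and its speed-up by Sa\u{g}lam and Tardos~\cite{ST}. The constant $1+\ln2$ uses a variant of Luby's soliton distribution~\cite{Luby}, placed on the hyperplanes that Clifton and Huang~\cite{CH} use to cover the cube fractionally. Dimension growth under pointwise products is studied in~\cite{MZ,LP}. For delta functions that are indicators of subgroups, sparsity lower bounds amount to upper bounds on the Davenport constant, where sharper results are known~\cite{BS}.

\subsection{Questions}

We leave three gaps.
\begin{enumerate}
\item Is $\beta_m=\frac m{m-1}$? We could neither prove nor disprove this. We also do not know whether $\beta_m$ depends on the characteristic of the field.
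\item Is $D(m,r)\le m^{O(1)}2^{O(r/m)}$ for all $m$ and $r$? We prove this with $1+\log^*(r/m)$ as the exponent of $m$.
\item What happens when $r-m$ is positive but $o(m)$? Our lower bound has order $(r-m)^2$, while the product construction gives $m(r-m+2)$.
\end{enumerate}

\section{Main Result}

Throughout, $m\ge2$ and $\F$ is a field containing a primitive $m$-th root of unity. In particular $m\ne0$ in $\F$. We write $\mu_m$ for the group of $m$-th roots of unity in $\F$.

\begin{definition}
$D(m,r)$ is the least number of $\F$-valued characters of $\Z_m^r$ having a linear combination $f$ with $f(0)=1$ and $f(x)=0$ for all $x\in\{0,1\}^r\setminus\{0\}$. We put $\beta_m=\lim_{r\to\infty}D(m,r)^{1/r}$.
\end{definition}

The limit exists by Lemma~\ref{lem:basic}. Our first theorem bounds it.

\begin{theorem}\label{thm:base}
Let $m\ge3$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\beta_m\le \dfrac{m}{m-1-\ln2}$.
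\item If $\F$ has characteristic $2$, then $\beta_m\le\dfrac1{2^{1-1/m}-1}$.
\item $\beta_m<m^{1/(m-1)}$.
\end{enumerate}
\end{theorem}

For large $m$, part (i) and~\eqref{eq:GK} place $m\ln\beta_m$ between $1$ and $1.7$. In characteristic $2$, part (ii) replaces $1.7$ by $1.39$.\footnote{For $m=3$ in characteristic $2$, the problem is essentially that of writing the $\mathrm{MOD}_3$ function as a short XOR of conjunctions. That problem has been studied by computer search, and we claim no record in this case.}

The second theorem holds for finite $r$. Define $b_0=1$ and $b_{i+1}=2^{b_i}$, and let $\log^*x$ be the least $i$ with $b_i\ge x$.

\begin{theorem}\label{thm:finite}
Let $r>m$ and $k=\lfloor r/m\rfloor$. We have the lower bounds:
\begin{enumerate}[label=(\roman*)]
\item $D(m,r)\ge\bigl(\frac{r-m}{350}\bigr)^2$.
\item If $r\ge2m$, then $D(m,r)\ge\bigl(\frac m{1400}\bigr)^2\bigl(\frac m{m-1}\bigr)^r$.
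\end{enumerate}
We also have the upper bounds:
\begin{enumerate}[label=(\roman*),start=3]
\item $D(m,r)\le m^2\,(2e(k+1))^k$.
\item $D(m,r)\le m^{1+\log^*(r/m)}\,2^{7r/m}$.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) give the following.

\begin{corollary}
For every fixed $\alpha>1$, we have $D(m,\lceil\alpha m\rceil)=\Theta_\alpha(m^2)$.
\end{corollary}

The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. These two sections can be read independently.

\section{Bounds for Delta Functions}

\subsection{Basic Facts}

For $a\in\F^r$ define $\chi_a:\{0,1\}^r\to\F$ by $\chi_a(x)=\prod_{i:x_i=1}a_i$. The characters of $\Z_m^r$, restricted to the hypercube, are the $\chi_a$ with $a\in\mu_m^r$, and we call these restrictions characters too. Since $\chi_0$ is the indicator of the origin, $D(m,r)$ is the least size of a set $A\subseteq\mu_m^r$ with $\chi_0\in\Span\{\chi_a:a\in A\}$.

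A function on $\{0,1\}^r$ is \emph{symmetric} if it depends only on the Hamming weight $|x|$. With $m$ understood, let $T(r)$ be the least size of a set of characters whose span contains all symmetric functions on $\{0,1\}^r$. Thus $T(0)=1$ and $D(m,r)\le T(r)$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $D(m,r+r')\le D(m,r)D(m,r')$ and $T(r)\le T(r+r')\le T(r)T(r')$.
\item $T(r)\le r+1$ for $r<m$, and $T(r)\le2^r$ for all $r$.
\item $D(m,r+1)\ge\frac m{m-1}D(m,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the upper bounds take Cartesian products, noting that a function of $|x|+|x'|$ is a sum of products of a function of $|x|$ and a function of $|x'|$. For monotonicity set $x'=0$.

(b) For $r+1$ distinct $t\in\mu_m$, the functions $t^{|x|}$ span the symmetric functions, by the Vandermonde determinant. The second bound follows from $T(1)\le2$ and (a).

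(c) Let $f=\sum_{a\in A}c(a)\chi_a$ be a delta function in $r+1$ variables, and let $t$ be the most common last coordinate in $A$. Then $f(x,0)-t^{-1}f(x,1)$ is a delta function in $r$ variables, and the terms with $a_{r+1}=t$ drop out of it.
\end{proof}

By (a) and Fekete's lemma, $\beta_m=\inf_{r\ge1}D(m,r)^{1/r}$. Likewise $\tau=\lim_r T(r)^{1/r}$ exists, and $\beta_m\le\tau$.

We also use two standard interpolation facts. In both, the polynomials have coefficients in a vector space over $\F$. The \emph{Taylor coefficient of order $l$ at $\zeta$} is the coefficient of $(z-\zeta)^l$ in the expansion in powers of $z-\zeta$.

\begin{lemma}[Hermite interpolation]\label{lem:hermite}
Let $\Phi(z)$ have degree at most $n$, let $\zeta_1,\dots,\zeta_s\in\F$ be distinct, and let $k_1+\dots+k_s>n$. Then every coefficient of $\Phi$ lies in the span of the Taylor coefficients of order less than $k_i$ at $\zeta_i$, for $i=1,\dots,s$.
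\end{lemma}

\begin{proof}
A linear functional that annihilates these Taylor coefficients sends $\Phi$ to a scalar polynomial with more than $n$ roots, counted with multiplicity. That polynomial is zero.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $P(y_1,\dots,y_n)$ have total degree at most $k$. Then $P(0)$ lies in the span of the values $P(y)$ with $y\in\{0,1\}^n$ and $|y|\ge n-k$.
\end{lemma}

\begin{proof}
On $\{0,1\}^n$ we can write $P=\sum_{|S|\le k}p_S\prod_{i\in S}(1-y_i)$. By M\"obius inversion, $p_S$ is a signed sum of values of $P$ at points whose zero coordinates all lie in $S$.
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

The lower bound uses nothing about roots of unity, so we state it more generally. In particular it applies to $\prod_i\Z_{m_i}$ with $m=\max_i m_i$.

\begin{theorem}\label{thm:lower}
Let $A\subseteq(\F\setminus\{0\})^r$ be a set on which each coordinate takes at most $m$ values. If $\chi_0\in\Span\{\chi_a:a\in A\}$, then
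\[
r\le m+1+173\bigl\lceil\sqrt{|A|}\,\bigr\rceil .
\]
\end{theorem}

This gives $r-m\le350\sqrt{|A|}$, which is Theorem~\ref{thm:finite}(i). Part (ii) follows from the case $r=2m$, Lemma~\ref{lem:basic}(c), and the inequality $(1-1/m)^{2m}\ge1/16$.

\paragraph{Setup.}
Let $o$ be the origin of $\F^r$. For $I\subseteq[r]$, let $V_I$ be the space of multilinear polynomials in the coordinates $z_i$, $i\in I$. Write $\chi_0=\sum_{a\in A}c(a)\chi_a$ and put $c(o)=-1$. Evaluating at each Boolean point shows that, with $R=[r]$,
\begin{equation}\label{eq:rel}
c(o)\ne0\qquad\text{and}\qquad\sum_{a\in A\cup\{o\}}c(a)g(a)=0\quad\text{for all }g\in V_R .
\end{equation}

A \emph{fibre} of the coordinate $j$ is a set $\{a\in A:a_j=t\}$ with $t\neq0$. For $j\in R$, to \emph{delete} this fibre means to multiply $c$ by $1-z_j/t$, remove the fibre from $A$, and remove $j$ from $R$. This preserves~\eqref{eq:rel}. The coordinates still in $R$ are called \emph{live}. A coordinate \emph{splits} a set if it is not constant on that set.

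\begin{definition}
A partition $\cP$ of a subset of $A$ is \emph{$(I,q)$-independent} if the following holds. Given at most $q$ members of $\cP\cup\{\{o\}\}$, one of them $C_0$, and a polynomial $g\in V_I$, some polynomial in $V_I$ agrees with $g$ on $C_0$ and vanishes on the other given members.
\end{definition}

Independence is preserved when $I$ is enlarged, when points are removed, and when $\F$ is extended. The first lemma produces an independent partition by merging blocks.

\begin{lemma}\label{lem:merge}
Let $\cB$ be a partition of a subset of $A$ into blocks, let $h\ge1$, and let $|I|\ge8h$. Write $s(C)$ for the number of coordinates in $I$ that split a set $C$, and give each block $B$ the weight $w(B)=1+s(B)$. Suppose that:
\begin{itemize}
\item every block has weight at most $h$;
\item for every fibre of a coordinate in $I$, the blocks contained in it have total weight at most $h$.
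\end{itemize}
Then $\cB$ has an $(I,2h)$-independent coarsening.
\end{lemma}

\begin{proof}
Extend $w$ additively to unions of blocks, and call such a union $C$ \emph{tight} if $s(C)<w(C)\le h$. Every block is tight. Let $\cC$ be a coarsening of $\cB$ into tight sets with as few parts as possible.

Say that a coordinate \emph{separates} two sets if it is constant on both, with different values. Fix $C_0\in\cC\cup\{\{o\}\}$ and a nonempty family $\cQ$ of at most $2h$ other members. Let $E$ be the set of coordinates in $I$ that separate $C_0$ from some member of $\cQ$. We claim that $|E|\ge|\cQ|$.

Any part of $\cC$ is separated from $\{o\}$ by at least $|I|-h\ge2h$ coordinates. So assume that $\{o\}$ is not involved, and suppose $|E|<|\cQ|$. Let $U$ be the union of $C_0$ and the members of $\cQ$. Each of these sets lies in a common fibre with $C_0$ for at least $|I|-2h-|E|\ge|I|/2$ coordinates of $I$. Each coordinate has at most one fibre containing $C_0$, and that fibre holds weight at most $h$. Double counting gives $w(U)\le2h$.

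A coordinate that splits $U$ either lies in $E$ or splits one of the $|\cQ|+1$ tight sets. Hence
\[
s(U)\le|E|+w(U)-(|\cQ|+1)<w(U)\le2h<|I|.
\]
So $U$ lies in a fibre of a coordinate in $I$, and $w(U)\le h$. Thus $U$ is tight, contradicting the choice of $\cC$. This proves the claim.

The claim applies to every subfamily of $\cQ$. By Hall's theorem there are distinct coordinates $i_C\in I$, for $C\in\cQ$, such that $i_C$ separates $C_0$ from $C$. Let $t_C$ be the value of $z_{i_C}$ on $C$. The product $p=\prod_{C\in\cQ}(z_{i_C}-t_C)$ vanishes on every member of $\cQ$ and is a nonzero constant on $C_0$. Given $g\in V_I$, replace each variable $z_{i_C}$ in $g$ by its value on $C_0$, multiply by $p$, and rescale. The result is multilinear and has the required values.
\end{proof}

The second lemma refines an independent partition until few of its parts are split.

\begin{lemma}\label{lem:refine}
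Let $|A|\le K^2$ and $I\subseteq R'\subseteq[r]$. Suppose that a partition $\cB$ has an $(I,q)$-independent coarsening $\cC$. Then there are a set $I'$ with $I\subseteq I'\subseteq R'$ and $|I'|\le|I|+K$, and an $(I',q)$-independent coarsening $\cC'$ of $\cB$, with the following property. If $j\in R'\setminus I'$ splits $b$ blocks of $\cB$, then it splits at most $b+K$ parts of $\cC'$.
\end{lemma}

\begin{proof}
Put $\phi(I')=\sum_{C\in\cC}\dim V_{I'}|_C$, so that $\phi(I')\le K^2$. Starting from $I'=I$, add a coordinate of $R'$ whenever this raises $\phi$ by more than $K$. The process stops after at most $K$ additions.

Now divide each $C\in\cC$ into as many unions of blocks $C'$ as possible, subject to $V_{I'}|_C=\bigoplus_{C'}V_{I'}|_{C'}$. Let $\cC'$ be the resulting partition. It is $(I',q)$-independent: first use the direct sum inside one part of $\cC$, and then use the independence of $\cC$.

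Let $j\in R'\setminus I'$. The same direct sum decompositions hold for $I'\cup\{j\}$. So by the stopping rule, $V_{I'\cup\{j\}}|_{C'}=V_{I'}|_{C'}$ for all but at most $K$ parts $C'$. When this equality holds, $V_{I'}|_{C'}$ is closed under multiplication by $z_j$, and so it is a direct sum over the level sets of $z_j$ in $C'$. By maximality, $j$ can split such a part only if it splits a block inside it.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lower}.}
Let $K=\lceil\sqrt{|A|}\,\rceil$. We may assume $r>173K$. We first build two nested partitions, which are independent with respect to disjoint sets of coordinates.

\emph{Step 1.} While some live coordinate has a fibre with more than $K$ points, delete that fibre. This uses at most $K$ coordinates.

\emph{Step 2.} Choose $80K$ live coordinates. Apply Lemma~\ref{lem:merge} with $h=10K$ to the partition of $A$ into singletons, and then apply Lemma~\ref{lem:refine} with $R'=R$. We get a set $I$ of at most $81K$ live coordinates and an $(I,20K)$-independent partition $\cP$ of $A$. Every live coordinate outside $I$ splits at most $K$ parts of $\cP$.

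\emph{Step 3.} Choose a set $J_0$ of $90K$ live coordinates outside $I$. Give each part of $\cP$ a weight equal to $1$ plus the number of live coordinates of $J_0$ that split it. The total weight is at most $K^2+90K\cdot K=91K^2$. While some fibre of a live coordinate of $J_0$ contains parts of total weight more than $10K$, delete that fibre, and discard the parts that become empty. No weight increases in this process. So there are fewer than $10K$ deletions, and at least $80K$ coordinates of $J_0$ stay live.

At the end, call a part of $\cP$ \emph{heavy} if its weight exceeds $10K$. Fewer than $10K$ parts are heavy. Let $\cB$ consist of the other parts. Apply Lemma~\ref{lem:merge} with $h=10K$ to $\cB$ and the live coordinates of $J_0$, and then apply Lemma~\ref{lem:refine} with $R'=R\setminus I$. We get a set $J\subseteq R\setminus I$ and a $(J,20K)$-independent coarsening $\cC$ of $\cB$. Step 3 uses at most $91K$ coordinates, counting the deleted ones.

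Let $M=R\setminus(I\cup J)$. Then $|M|\ge r-173K$, and it remains to prove $|M|\le m+1$. Each $j\in M$ has fibres of size at most $K$, splits at most $K$ members of $\cB$, and splits at most $2K$ members of $\cC$. From now on we include $\{o\}$ as a member of both $\cB$ and $\cC$, and we write $Y$ for the union of the members of $\cB$.

Extend $\F$ by independent indeterminates $\lambda_j$, $j\in M$. All spaces below are taken over this extension. For $B\in\cB$ and a polynomial $g$, let $\pi_B(g)$ be the linear functional
\[
\pi_B(g):\ \varphi\longmapsto\sum_{a\in B}c(a)\varphi(a)g(a)\qquad(\varphi\in V_I).
\]
For a union $U$ of members of $\cB$, put $\pi_U(g)=(\pi_B(g))_{B\subseteq U}$.

\begin{claim}\label{claim:distance}
Let $g\in V_{J\cup M}$. If $\pi_B(g)\ne0$ for at most $2K$ members $B\in\cB$, then $\pi_Y(g)=0$.
\end{claim}

\begin{proof}
Suppose $B_0$ is one of these members, and let $\varphi\in V_I$. By the independence of $\cP$, some $\varphi'\in V_I$ agrees with $\varphi$ on $B_0$ and vanishes on the other such members and on all heavy parts. Applying~\eqref{eq:rel} to $\varphi'g\in V_R$ gives $\pi_{B_0}(g)(\varphi)=0$. Since $\varphi$ was arbitrary, this contradicts $\pi_{B_0}(g)\neq0$.
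\end{proof}

For $S\subseteq M$ define
\[
W_S=V_{J\cup S}\cdot\prod_{j\in M\setminus S}(z_j-\lambda_j),\qquad
d_S(U)=\dim\pi_U(W_S),\qquad
\kappa(S)=\sum_{C\in\cC}d_S(C)-d_S(Y).
\]
The spaces $W_S$ increase with $S$, and $\kappa(S)\ge0$. The independence of $\cC$ gives
\begin{equation}\label{eq:add}
d_S\Bigl(\bigcup_{C\in\cQ}C\Bigr)=\sum_{C\in\cQ}d_S(C)\qquad\text{whenever }\cQ\subseteq\cC\text{ and }|\cQ|\le20K.
\end{equation}

\begin{claim}\label{claim:step}
Let $j\in M\setminus S$, $S'=S\cup\{j\}$ and $t\in\F$. Let $\cL$ be the family of members of $\cC$ on which $z_j$ is identically $t$. Then
\[
\kappa(S')\le\kappa(S)-\sum_{C\in\cL}d_S(C).
\]
\end{claim}

\begin{proof}
Write $W_S=(z_j-\lambda_j)W$, so that $W_{S'}=W+z_jW$. Put $W'=(z_j-t)W\subseteq W_{S'}$.

On all but at most $2K$ members of $\cB$, both $z_j-t$ and $z_j-\lambda_j$ are nonzero constants. So by Claim~\ref{claim:distance}, the maps $g\mapsto\pi_Y((z_j-t)g)$ and $g\mapsto\pi_Y((z_j-\lambda_j)g)$ have the same kernel on $W$. Hence $\dim\pi_Y(W')=d_S(Y)$.

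For $C\in\cL$ we have $\pi_C(W')=0$. For every $C\in\cC$ we have $\dim\pi_C(W')\le d_S(C)$, because substituting $t$ for the indeterminate $\lambda_j$ cannot raise the rank of a matrix.

Let $\cS$ be the family of members of $\cC$ split by $j$, and let $U$ be the union of the at most $3K$ members of $\cS\cup\cL$. The space $\pi_Y(W_{S'})/\pi_Y(W')$ maps onto $\pi_U(W_{S'})/\pi_U(W')$. With~\eqref{eq:add}, this gives
\[
d_{S'}(Y)-d_S(Y)\;\ge\;\sum_{C\in\cS}\bigl(d_{S'}(C)-d_S(C)\bigr)+\sum_{C\in\cL}d_{S'}(C).
\]
Finally, $d_{S'}(C)=d_S(C)$ for $C\notin\cS$, since $z_j$ is constant on such a $C$. The claim follows.
\end{proof}

Let $\cH$ consist of $2K$ members of $\cC$ with the largest values of $d_\emptyset$, or of all members if there are fewer. Put
\[
\Delta=\sum_{C\in\cC\setminus\cH}d_\emptyset(C).
\]
By~\eqref{eq:add} we have $d_\emptyset(Y)\ge\sum_{C\in\cH}d_\emptyset(C)$, and so $\kappa(\emptyset)\le\Delta$.

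We check that $\Delta>0$. By the independence of $\cC$, some $g\in W_\emptyset$ is nonzero at $o$ and vanishes on all members of $\cH$ other than $\{o\}$. We have $\pi_{\{o\}}(g)\neq0$ because $c(o)\ne0$. If $\Delta=0$, then $\pi_B(g)=0$ for every other $B\in\cB$, which contradicts Claim~\ref{claim:distance}.

Now add the coordinates of $M$ to $S$ one at a time. A coordinate $j\in M$ splits at most $2K$ members of $\cC$, so the values $d_\emptyset(C)$ of the unsplit members sum to at least $\Delta$. It takes at most $m+1$ values on $Y$, and $d_S(C)\ge d_\emptyset(C)$. With the best choice of $t$, Claim~\ref{claim:step} therefore shows that each step lowers $\kappa$ by at least $\Delta/(m+1)$. Since $\kappa(\emptyset)\le\Delta$ and $\kappa(M)\ge0$, we get $|M|\le m+1$. \qed

\subsection{The Upper Bounds}\label{sec:upper}

All but the last of our upper bounds come from the following recursion.

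\begin{lemma}\label{lem:rec}
Let $k=\lfloor r/m\rfloor$, and let $w_1,\dots,w_r:\F^n\to\F$ be affine functions with $w_i(0)=1$. For $c\in\F$, let $r_c(y)$ be the number of indices $i$ with $w_i(y)=c$. Then
\[
T(r)\;\le\; m\sum_{\substack{y\in\{0,1\}^n\\ |y|\ge n-k}}\ \prod_{c\ne0}T\bigl(r_c(y)\bigr).
\]
\end{lemma}

\begin{proof}
Let $e_l$ be the elementary symmetric polynomial of degree $l$, so that $e_l(x)=\binom{|x|}{l}$ on the hypercube. Regard $z^{|x|}$ as a polynomial in $z$ of degree $r$ whose coefficients are functions of $x$. These coefficients are the indicators of the Hamming layers, so they span the symmetric functions. The Taylor coefficient of order $l$ at $t\in\mu_m$ is $t^{-l}\,t^{|x|}e_l(x)$. Since $m(k+1)>r$, Lemma~\ref{lem:hermite} shows that every symmetric function lies in
\begin{equation}\label{eq:span}
\Span\{\,t^{|x|}e_l(x):\ t\in\mu_m,\ 0\le l\le k\,\}.
\end{equation}

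Next put $E_{l,y}(x)=e_l\bigl(w_1(y)x_1,\dots,w_r(y)x_r\bigr)$. For $l\le k$ this has degree at most $k$ in $y$, and $E_{l,0}=e_l$. By Lemma~\ref{lem:ball}, $e_l$ lies in the span of the $E_{l,y}$ with $y\in\{0,1\}^n$ and $|y|\ge n-k$.

Fix such a $y$, and sort the variables $x_i$ into classes according to the value of $w_i(y)$. The function $E_{l,y}$ does not depend on the class with value $0$, and is symmetric within each other class. So it is a sum of products of symmetric functions of the nonzero classes. Hence there is a set $A_y$ of at most $\prod_{c\ne0}T(r_c(y))$ characters, the same for every $l$, whose span contains $E_{l,y}$. Multiplying the members of all the sets $A_y$ by the $m$ characters $t^{|x|}$ gives a set of characters whose span contains~\eqref{eq:span}.
\end{proof}

\paragraph{First upper bound: finite $r$.}
The simplest choice of the $w_i$ switches whole groups of variables on and off.

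\begin{corollary}\label{cor:cells}
For all integers $r\ge0$ and $u\ge1$, with $k=\lfloor r/m\rfloor$,
\[
T(r)\le m\,(2eu)^k\,T(\lfloor r/u\rfloor).
\]
\end{corollary}

\begin{proof}
If $k=0$ then $T(r)\le m$. Otherwise let $n=uk$, and divide $[r]$ into $n$ groups, possibly empty, of size at most $\lceil r/n\rceil$. Put $w_i(y)=1-y_j$ for $i$ in group $j$. The sum in Lemma~\ref{lem:rec} has $\sum_{l\le k}\binom nl\le(eu)^k$ terms. In each term the only nonzero value is $c=1$, and $r_1(y)\le k\lceil r/n\rceil\le\lfloor r/u\rfloor+k$. So $T(r_1(y))\le2^k\,T(\lfloor r/u\rfloor)$ by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(iii) and (iv)]
For (iii), take $u=k+1$. Then $\lfloor r/u\rfloor<m$, so $T(\lfloor r/u\rfloor)\le m$.

For (iv), put $n_0=r$ and $n_{i+1}=\lfloor n_i/b_{i+1}^2\rfloor$, so that $n_i\le r/b_i^2$. Corollary~\ref{cor:cells} with $u=b_{i+1}^2=2^{2b_i}$ gives
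\[
\log_2T(n_i)\le\log_2m+\frac rm\cdot\frac{\log_2(2e)+2b_i}{b_i^2}+\log_2T(n_{i+1}).
\]
Let $L=\log^*(r/m)\ge1$. Then $n_L<m$, so $T(n_L)\le m$. Sum the inequalities for $0\le i<L$. Since $\log_2(2e)<2.45$, $\sum_ib_i^{-2}<1.32$ and $\sum_ib_i^{-1}<1.82$, we get $\log_2T(r)\le(L+1)\log_2m+7r/m$.
\end{proof}

This already shows $\ln\beta_m=O(1/m)$. To improve the constant we choose the $w_i$ at random. Recall that $\beta_m\le\tau=\lim_r T(r)^{1/r}$. For each $\gamma>\tau$, fix $C_\gamma\ge1$ such that $T(r)\le C_\gamma\gamma^r$ for all $r$.

\paragraph{Second upper bound: characteristic $2$.}
Here a random affine function over $\F_2$ switches off half of the variables.

\begin{proof}[Proof of Theorem~\ref{thm:base}(ii)]
Take $n=k+1$ and $w_i(y)=1+\langle v_i,y\rangle$, with $v_1,\dots,v_r$ independent and uniform in $\F_2^n$. The sum in Lemma~\ref{lem:rec} runs over the nonzero $y\in\{0,1\}^n$. For each of these, the $w_i(y)$ are independent uniform bits. Taking expectations gives
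\[
T(r)\le m\,2^{k+1}C_\gamma\Bigl(\frac{1+\gamma}2\Bigr)^r .
\]
Take $r$-th roots, let $r\to\infty$, and then let $\gamma\to\tau$. We obtain $\tau\le2^{1/m-1}(1+\tau)$, which rearranges to the stated bound.
\end{proof}

\paragraph{Third upper bound: all fields.}
In general we use functions $1-y_{j_1}-\dots-y_{j_s}$ with random indices. If $|y|=pn$, such a function vanishes at $y$ with probability at least $sp(1-p)^{s-1}$. We choose the distribution of $s$ so that this saving outweighs the number of points $y$ of each weight. Let $H(p)=-p\ln p-(1-p)\ln(1-p)$, and put
\[
\nu_1=1-\ln2,\qquad \nu_2=2\ln2-\tfrac12,\qquad \nu_s=\frac1{s(s-1)}\quad(s\ge3).
\]
These numbers are positive, and their sum is $\Lambda=1+\ln2$.

\begin{lemma}\label{lem:entropy}
For $0<p\le1$ we have $H(p)\le G(p)$, where $G(p)=\sum_{s\ge1}\nu_s\,sp(1-p)^{s-1}$.
\end{lemma}

\begin{proof}
The power series of the logarithm gives
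\[
-p\ln p=\sum_{s\ge2}\frac{sp(1-p)^{s-1}}{s(s-1)}
\qquad\text{and}\qquad
-\frac{(1-p)\ln(1-p)}p=1-\sum_{l\ge1}\frac{p^l}{l(l+1)}.
\]
The second function is concave, so it lies below its tangent at $p=1/2$. That tangent is $(1-\ln2)+(4\ln2-2)(1-p)$. Therefore
\[
-(1-p)\ln(1-p)\le(1-\ln2)\,p+(2\ln2-1)\cdot2p(1-p).
\]
Adding this to the first identity proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}(i)]
Put $\theta=1-1/\tau$. It suffices to show $\theta\le\Lambda/m$. Suppose not, and choose $\varepsilon\in(0,1)$ such that
\[
\eta=\frac{(1-\varepsilon)\theta}\Lambda-\frac1{(1-\varepsilon)m}>0.
\]
On $[\varepsilon,1]$ the series for $G$ converges uniformly, and $G\ge\nu_1\varepsilon$. So there is an $s_0$ such that the terms with $s\le s_0$ sum to at least $(1-\varepsilon)G(p)$ on this whole interval.

Let $r$ be large, $k=\lfloor r/m\rfloor$ and $n=\lceil k/(1-\varepsilon)\rceil$. Choose $w_1,\dots,w_r$ independently as follows. Pick $s\in\{1,\dots,s_0\}$ with probability proportional to $\nu_s$, pick $j_1,\dots,j_s\in[n]$ uniformly and independently, and set
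\[
w_i(y)=1-y_{j_1}-\dots-y_{j_s}.
\]
Fix $y\in\{0,1\}^n$ with $|y|=pn\ge n-k$. Then $p\ge\varepsilon$, and so $\Pr[w_i(y)=0]\ge(1-\varepsilon)G(p)/\Lambda$. The $w_i(y)$ take at most $s_0$ nonzero values. For any $\gamma>\tau$ we have $1-1/\gamma\ge\theta$, and therefore
\[
\E\prod_{c\ne0}T(r_c(y))\;\le\; C_\gamma^{s_0}\gamma^r\,\E\bigl[\gamma^{-r_0(y)}\bigr]
\;\le\; C_\gamma^{s_0}\gamma^r\exp\Bigl(-\frac{(1-\varepsilon)\theta}{\Lambda}\,rG(p)\Bigr).
\]
By Lemma~\ref{lem:entropy} and the bound $n\le\frac r{(1-\varepsilon)m}+1$, the number of points of weight $pn$ is at most
\[
e^{nH(p)}\le2\exp\Bigl(\frac{rG(p)}{(1-\varepsilon)m}\Bigr).
\]
Taking expectations in Lemma~\ref{lem:rec} and summing over the weights, we get
\[
T(r)\le2m(n+1)\,C_\gamma^{s_0}\,\gamma^r e^{-\eta\nu_1\varepsilon r}.
\]
Letting $r\to\infty$ gives $\tau\le\gamma e^{-\eta\nu_1\varepsilon}$. Since $\eta$ and $\varepsilon$ do not depend on $\gamma$, this is false for $\gamma$ close enough to $\tau$.
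\end{proof}

\paragraph{Fourth upper bound: every $m\ge3$.}
For the smallest values of $m$, the previous bound is weaker than~\eqref{eq:GK}. We handle them by improving the product construction directly.

\begin{proof}[Proof of Theorem~\ref{thm:base}(iii)]
On $\{0,1\}^{m-1}$, the characters $\psi_t(x)=t^{|x|}$, $t\in\mu_m$, form a basis of the symmetric functions. The indicator of the origin is $\delta=\frac1m\sum_t\psi_t$. For $u_1,\dots,u_{m-1}\in\mu_m\setminus\{1\}$, consider
\[
g(x)=\sum_{i=1}^{m-1}\frac{u_i^{x_i}}{u_i-1}=|x|+\alpha,\qquad\text{where }\alpha=\sum_{i=1}^{m-1}\frac1{u_i-1}.
\]
This function is symmetric, and it is a combination of only $m-1$ characters. Write $g=\sum_tg_t\psi_t$, where $g_t=\frac1m\sum_{h=0}^{m-1}(h+\alpha)t^{-h}$. For $t\ne1$ we have $g_t=1/(t^{-1}-1)\ne0$. Also $g_1=\alpha+\frac1m\binom m2$. Since $m\ge3$, there are two choices of $u_1$ giving different values of $\alpha$. So we may assume $g_1\ne0$ as well. Then
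\[
g+z\delta=\frac1m\sum_{t\in\mu_m}(z-\zeta_t)\psi_t,\qquad\text{where }\zeta_t=-mg_t\ne0 .
\]

Take $n$ disjoint groups $x^{(1)},\dots,x^{(n)}$ of $m-1$ variables each, and let
\begin{equation}\label{eq:words}
\Phi(z)=\prod_{j=1}^n(g+z\delta)(x^{(j)})
=m^{-n}\sum_{(t_1,\dots,t_n)\in\mu_m^n}\ \prod_{j=1}^n(z-\zeta_{t_j})\,\psi_{t_j}(x^{(j)}).
\end{equation}
The coefficient of $z^n$ is the indicator of the origin in $\{0,1\}^{(m-1)n}$. Fix $0<\varepsilon<\frac1{2m}$, and put $q=\lceil(1/m-\varepsilon)n\rceil$ and $l=\lfloor m\varepsilon n\rfloor+1$. Then $mq+l>n$. We apply Lemma~\ref{lem:hermite} at the roots of $z^l\prod_t(z-\zeta_t)^q$, with their multiplicities, and count the characters needed for the Taylor coefficients.

First consider the nonzero roots. If every letter of $\mu_m$ occurs at least $q$ times in the word $(t_1,\dots,t_n)$, then its term in~\eqref{eq:words} is divisible by $\prod_t(z-\zeta_t)^q$ and contributes nothing. By Hoeffding's inequality there are at most $m^{n+1}e^{-2\varepsilon^2n}$ other words, and each needs one character.

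At the root $0$ we need the coefficients of $z^i$ for $i\le m\varepsilon n$. Expand the product form of $\Phi$, using $m-1$ characters for $g$ and $m$ for $\delta$. The number of characters needed is at most
\[
\sum_{i\le m\varepsilon n}\binom ni m^i(m-1)^{n-i}\le\bigl((m-1)\,2^{m\varepsilon}e^{H(m\varepsilon)}\bigr)^n .
\]
This is at most $(m-\frac12)^n$ if $\varepsilon$ is small enough in terms of $m$. Hence, for large $n$,
\[
D\bigl(m,(m-1)n\bigr)\le m^{n+1}e^{-2\varepsilon^2n}+\bigl(m-\tfrac12\bigr)^n<m^n .
\]
Since $\beta_m=\inf_rD(m,r)^{1/r}$, we conclude that $\beta_m<m^{1/(m-1)}$.
\end{proof}

\begin{thebibliography}{BBR94}

\bibitem[BBR94]{BBR}
D.~A.~Mix Barrington, R.~Beigel and S.~Rudich.
Representing Boolean functions as polynomials modulo composite numbers.
\emph{Computational Complexity}, 4:367--382, 1994.

\bibitem[BS12]{BS}
G.~Bhowmik and J.-C.~Schlage-Puchta.
Davenport's constant for groups with large exponent.
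In \emph{Theory and Applications of Finite Fields}, Contemporary Mathematics 579, 2012.

\bibitem[BST90]{BST}
D.~A.~Mix Barrington, H.~Straubing and D.~Th\'erien.
Non-uniform automata over groups.
\emph{Information and Computation}, 89:109--132, 1990.

\bibitem[CH20]{CH}
A.~Clifton and H.~Huang.
On almost $k$-covers of hypercubes.
\emph{Combinatorica}, 40:511--526, 2020.

\bibitem[GK26]{GK}
F.~Ghasemi and S.~Kopparty.
Fourier sparsity of delta functions and Matching Vector PIRs.
In \emph{ITCS}, 2026.

\bibitem[GR26]{GR}
A.~Gupte and S.~Ragavan.
Exponentially fewer-server PIR from sparser $S$-decoding polynomials.
arXiv:2607.22033, 2026.

\bibitem[HR26]{HR}
A.~Henzinger and S.~Ragavan.
Doubly-efficient private information retrieval from modular forms.
arXiv:2611.11859, 2026.

\bibitem[HW07]{HW}
J.~H\aa stad and A.~Wigderson.
The randomized communication complexity of set disjointness.
\emph{Theory of Computing}, 3:211--219, 2007.

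\bibitem[KW26]{KW}
P.~Kuang and Y.~Wang.
Covering the ternary cube by binary subcubes.
arXiv:2608.13252, 2026.

\bibitem[LP23]{LP}
B.~Lovitz and F.~Petrov.
A generalization of Kruskal's theorem on tensor decomposition.
\emph{Forum of Mathematics, Sigma}, 11, 2023.

\bibitem[Lub02]{Luby}
M.~Luby.
LT codes.
In \emph{FOCS}, 2002.

\bibitem[MZ15]{MZ}
D.~Mirandola and G.~Z\'emor.
Critical pairs for the product Singleton bound.
\emph{IEEE Transactions on Information Theory}, 61:4928--4937, 2015.

\bibitem[ST13]{ST}
M.~Sa\u{g}lam and G.~Tardos.
On the communication complexity of sparse set disjointness and exists-equal problems.
In \emph{FOCS}, 2013.

\end{thebibliography}

\end{document}
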